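# A short proof of Nguyen's controllability theorems for the Korteweg–de Vries equation with the right Dirichlet control

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen proved that the Korteweg–de Vries (KdV) equation, controlled by its right Dirichlet value, fails to be small-time locally null controllable at every critical length. He also found the unreachable space of the linearized system and a criterion for controllability in finite time. We give short proofs of these results, in the same function spaces. The obstruction is obtained by taking the Fourier transform in time of the nonlinear trajectory itself and estimating one ordinary differential equation. It needs no power series expansion, auxiliary control, observability inequality or sharp trace estimate. The description of the critical lengths follows from the fact that a strictly convex function has at most two zeros.

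**Key words:** KdV equation, boundary control, critical lengths, quadratic obstruction.

**AMS subject classification:** 35Q53, 93B05, 93C20.

## 1. Introduction and main results

Given $L,T>0$, we consider the system

$$
\begin{cases}
y_t+y_x+y_{xxx}+yy_x=0 & \text{in }(0,T)\times(0,L),\\
y(\cdot,0)=y_x(\cdot,L)=0,\quad y(\cdot,L)=u & \text{in }(0,T),\\
y(0,\cdot)=y_0 & \text{in }(0,L),
\end{cases}\tag{1.1}
$$

with a real control $u$ and a real state $y$ in

$$X_T=C([0,T];L^2(0,L))\cap L^2(0,T;H^1(0,L)).$$

The *linearized system* is (1.1) without the term $yy_x$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(0,L)$.

### 1.1. State of the art

Critical lengths were discovered by Rosier [11] for the right Neumann control. Coron and Crépeau [4] and Cerpa [3] studied the corresponding nonlinear problem by power series expansions. Obstructions in small time were then found by Coron, Koenig and Nguyen [5] and by Niu and Xiang [10]. A recent preprint of Zhuo and Liu [12] obtains obstructions at all Neumann critical lengths from the Lax operator, and disputes the main theorem of [4]. These nonlinear results do not concern (1.1), and none of them is used below.

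For (1.1), Glass and Guerrero [6] identified the critical set $\mathcal N_D$. It consists of those $L>0$ for which there are $z_1,z_2,z_3\in\mathbb C$ with

$$z_1+z_2+z_3=0,\qquad z_1^2+z_2^2+z_3^2=-2L^2,\qquad z_1e^{z_1}=z_2e^{z_2}=z_3e^{z_3}.\tag{1.2}$$

They proved local controllability for $L\notin\mathcal N_D$. The critical case was treated by Nguyen [9], whose proof is the only earlier one known to us.

### 1.2. Statement of the results

The four theorems below are Theorems 1.1–1.4 of [9]; our contribution lies in their proofs. The central one is Theorem 1.2.

Let $\mathcal R_T$ be the set of states that the linearized system reaches from $0$ at time $T$ with $u\in H^{1/3}(0,T)$.

**Theorem 1.1.** *For $L\in\mathcal N_D$, exactly one pair $a<0<b$ satisfies*

$$(a+ib)e^{a+ib}=(a-ib)e^{a-ib}=-2ae^{-2a},\qquad L^2=b^2-3a^2.$$

*Put $\alpha=-a/L$, $\beta=-b/L$, $q=-2a(a^2+b^2)/L^3>0$, and*

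$$\phi(x)=-\beta e^{\alpha x}\cos\beta x+\beta e^{-2\alpha x}+3\alpha e^{\alpha x}\sin\beta x .$$

*Then*

$$\phi'''+\phi'+q\phi=0,\qquad \phi(0)=\phi'(0)=\phi(L)=\phi''(L)=0,\tag{1.3}$$

*so $e^{qt}\phi(x)$ solves the linear KdV equation with these four boundary conditions. Moreover $\mathcal R_T=\phi^\perp$ for every $T>0$. The unreachable space is thus the line $\mathbb R\phi$.*

**Theorem 1.2.** *For $L\in\mathcal N_D$, there are $T,\varepsilon_0>0$ with the following property. If $y_0=\varepsilon\phi$ with $0<\varepsilon<\varepsilon_0$, and $\|u\|_{H^{1/2}(0,T)}<\varepsilon_0$, then no solution $y\in X_T$ of (1.1) vanishes at time $T$.*

For $\tau\in\mathbb R$, let $\lambda_1,\lambda_2,\lambda_3$ be the roots of $\lambda^3+\lambda+i\tau-q/2$, indexed modulo $3$. Set

$$M_\tau(x)=\sum_{j=1}^3\big(\lambda_je^{\lambda_jL}-\lambda_{j+1}e^{\lambda_{j+1}L}\big)e^{\lambda_{j+2}x},\qquad
\Omega_\tau=\int_0^L\phi'|M_\tau|^2dx,\qquad \omega=\inf_{\tau\in\mathbb R}\Omega_\tau .$$

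In the notation of [9], $\Omega_\tau=\Omega(\tau+iq/2)$.

**Theorem 1.3.** *Let $L\in\mathcal N_D$.*

*i) If $\omega\ge0$, the property in Theorem 1.2 holds for every $T>0$, with $\varepsilon_0$ depending on $T$.*

*ii) If $\omega<0$, there are $T,C>0$ such that, whenever $d=\|y_0\|+\|y_1\|$ is small enough, some control with $\|u\|_{H^{1/3}(0,T)}\le C\sqrt d$ steers (1.1) from $y_0$ to $y_1$ in time $T$.*

**Theorem 1.4.** *If $L\notin\mathcal N_D$, the conclusion of Theorem 1.3 ii) holds for every $T>0$, with $Cd$ in place of $C\sqrt d$.*

### 1.3. Ideas of the proofs

In [9], Theorem 1.2 is proved by expanding $y$ to second order. The first-order term does not vanish at the final time, so it is corrected by a second control. That control comes from an observability inequality, which rests on fractional trace estimates obtained through the KdV–Burgers equation.

We do not expand $y$. If $y(T)=0$, its weighted Fourier transform in time solves an ordinary differential equation whose source involves only $y_0$ and $y^2$. Variation of constants gives coercivity at each high frequency. The embedding $H^{1/6}(\mathbb R)\subset L^3(\mathbb R)$ then absorbs the nonlinear source. We measure coercivity on the state as well as on the control, so in small time the low frequencies require no spectral information.

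We keep from [9] the identity (3.2), the weight $e^{qt/2}$, the leading term of order $|\tau|^{-1/3}$, and the interpolation between $H^{-1/6}$ and $H^{1/2}$. All are rederived here. The use of the Fourier transform for such obstructions comes from [5], and coercivity in a negative fractional norm goes back to Marbach [8].

For Theorem 1.1, convexity replaces the case analysis of [9], and an explicit boundary layer turns a Neumann control into a Dirichlet control up to a compact error. We then use a multiplier of Rosier [11] and the invariant subspace argument of [1, 6, 11]. For Theorem 1.3 ii), we follow one exponential solution for a long time and conclude by the intermediate value theorem. Joining exponential solutions to zero by linear controls is an idea from [3, 4].

### 1.4. Organisation of the paper

Section 2 recalls the standard well-posedness theory. Sections 3 and 4 prove Theorems 1.1 and 1.4. Section 5 contains the estimate at a fixed frequency. Theorems 1.2 and 1.3 are proved in Sections 6 and 7, using two elementary lemmas from the appendix. The negative results, Theorems 1.2 and 1.3 i), do not depend on Section 4.

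## 2. Linear and nonlinear KdV equations

The operator $A=-\partial_x-\partial_x^3$, with domain $\{v\in H^3: v(0)=v(L)=v'(L)=0\}$, generates a contraction semigroup $S(t)$ on $L^2(0,L)$, see [11]. Its adjoint is $A^*\psi=\psi'+\psi'''$, with domain

$$\mathcal D(A^*)=\{\psi\in H^3:\psi(0)=\psi'(0)=\psi(L)=0\}.$$

Solutions of

$$y_t+y_x+y_{xxx}=F,\qquad \big(y(\cdot,0),y(\cdot,L),y_x(\cdot,L)\big)=(h_1,h_2,h_3),\qquad y(0)=y_0\tag{2.1}$$

are understood in the usual weak sense: for all $\psi\in\mathcal D(A^*)$,

$$\frac d{dt}\langle y,\psi\rangle=\langle y,A^*\psi\rangle+\langle F,\psi\rangle+h_1\psi''(0)-h_2\psi''(L)+h_3\psi'(L).\tag{2.2}$$

For (1.1) one takes $F=-yy_x$. The only other fact about KdV that we quote is the following.

**Proposition 2.1** (Bona, Sun and Zhang [2, Section 2]). *For $y_0\in L^2(0,L)$, $F\in L^1(0,T;L^2(0,L))$, $h_1,h_2\in H^{1/3}(0,T)$ and $h_3\in L^2(0,T)$, problem (2.1) has a unique solution in $X_T$. It is a bounded linear function of these data.*

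Extension by zero is bounded on $H^\sigma$ for $0\le\sigma<1/2$, see [7, Chapter 1, Section 11]. In particular, $H^{1/3}$ controls can be concatenated. The paper [2] takes $L=1$. Rescaling to that case only adds a multiple of $y_x$, which is absorbed on short time steps because $\|y_x\|_{L^1(0,T;L^2)}\le\sqrt T\|y\|_{X_T}$.

Since $\|yw_x\|_{L^1(0,T;L^2)}\le C\|y\|_{X_T}\|w\|_{X_T}$, system (1.1) reads $y=y_{\rm lin}+B(y,y)$. Here $y_{\rm lin}$ solves the linearized system and $B$ is a bounded bilinear map on $X_T$. When $\nu=\|y_0\|+\|u\|_{H^{1/3}}$ is small, the inverse function theorem gives a solution which depends smoothly on $(y_0,u)$ and satisfies

$$\|y\|_{X_T}\le C\nu,\qquad \|y-y_{\rm lin}\|_{X_T}\le C\nu^2.\tag{2.3}$$

There is no other solution in $X_T$. Indeed, for any solution, the continuous function $t\mapsto\|y\|_{X_t}$ starts from $\|y_0\|$ and obeys $\|y\|_{X_t}\le C\nu+C\|y\|_{X_t}^2$, so it remains $O(\nu)$.

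## 3. The critical lengths

Our first lemma gives the existence and uniqueness of $(a,b)$ in Theorem 1.1.

**Lemma 3.1.** *Up to order, every solution of (1.2) is $(a+ib,a-ib,-2a)$, where $a<0<b$, $L^2=b^2-3a^2$, and $(a,b)$ depends only on $L$.*

*Proof.* Write $z_j=a_j+ib_j$, $\mathbf a=(a_j)$, $\mathbf b=(b_j)$, and let $\gamma$ be the common value of $|z_j|^2e^{2a_j}$. By (1.2), the vectors $\mathbf a$, $\mathbf b$, $(1,1,1)$ are pairwise orthogonal, and $|\mathbf b|^2-|\mathbf a|^2=2L^2$.

If $\mathbf a=0$, the three numbers $b_j$ have equal moduli and zero sum. They then vanish, contradicting $L>0$. Hence $\mathbf b$ is a multiple of $\mathbf a\times(1,1,1)$, say $b_j=\kappa(a_{j+1}-a_{j+2})$. This gives

$$b_j^2=\kappa^2(2|\mathbf a|^2-3a_j^2),\qquad (3\kappa^2-1)|\mathbf a|^2=2L^2>0 .$$

So each $a_j$ is a zero of the strictly convex function

$$t\mapsto\gamma e^{-2t}+(3\kappa^2-1)t^2-2\kappa^2|\mathbf a|^2 .$$

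Two of them must coincide, say $a_1=a_2=a$. Then $b_3=0$, and the triple has the stated form with $b\ge0$ and $L^2=b^2-3a^2$. Comparing moduli gives $a^2+b^2=4a^2e^{-6a}$, that is,

$$L^2=4a^2(e^{-6a}-1).$$

This forces $a<0$. The right side is strictly monotone for $a<0$, so $L$ determines $a$, and then $b>0$. ∎

**Lemma 3.2.** *Let $p\in\mathbb C$. The function $\eta e^{-\eta L}$ takes the same value at all roots of $\eta^3+\eta+p$ if and only if $L\in\mathcal N_D$ and $p=q$. In that case the roots are $\alpha\pm i\beta$ and $-2\alpha$, and the common value is $K=-2\alpha e^{2\alpha L}<0$.*

*Proof.* Put $z_j=-L\eta_j$. The $\eta_j$ are the roots, counted with multiplicity, exactly when the first two equations of (1.2) hold and $p=z_1z_2z_3/L^3$. Equality of the three values is the last condition of (1.2). Now apply Lemma 3.1. ∎

If $\psi\in H^3$ and $\psi(0)=\psi'(0)=0$, integration by parts gives, for $p,\eta\in\mathbb C$,

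$$
\begin{aligned}
\int_0^L(\psi'''+\psi'+p\psi)e^{-\eta x}dx={}&(\eta^3+\eta+p)\int_0^L\psi e^{-\eta x}dx-\psi''(0)\\
&+e^{-\eta L}\big(\psi''(L)+\eta\psi'(L)+(\eta^2+1)\psi(L)\big).
\end{aligned}\tag{3.1}
$$

**Lemma 3.3.** *For $L\in\mathcal N_D$, the function $\phi$ satisfies (1.3), and $\phi''(0)<0<\phi'(L)$.*

*Proof.* The differential equation follows from Lemma 3.2. Direct computation gives $\phi(0)=\phi'(0)=0$ and $\phi''(0)=\beta(\beta^2+9\alpha^2)<0$. By (3.1),

$$\phi''(L)+\eta\phi'(L)+(\eta^2+1)\phi(L)=\phi''(0)\,\eta/K$$

at the three distinct roots of $\eta^3+\eta+q$, hence for all $\eta$. Thus $\phi(L)=\phi''(L)=0$ and $\phi'(L)=\phi''(0)/K>0$. ∎

Taking $\psi=\phi$ in (2.2), we find that every solution of (1.1) satisfies

$$e^{qT}\langle y(T),\phi\rangle=\langle y_0,\phi\rangle+\tfrac12Q(y),\qquad Q(y):=\int_0^T\!\!\int_0^Le^{qt}\phi'(x)|y|^2\,dx\,dt.\tag{3.2}$$

For the linearized system the same identity holds without $Q$. In particular $\mathcal R_T\subset\phi^\perp$.

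## 4. The unreachable space – Proofs of Theorems 1.1 and 1.4

**Lemma 4.1.** *For all $L,T>0$, the space $\mathcal R_T$ is closed and has finite codimension.*

*Proof.* Let $\Gamma_Dh_2$, respectively $\Gamma_Nh_3$, be the final state of (2.1) when all other data vanish. For $\psi\in\mathcal D(A^*)$ and $\Psi(t)=S(T-t)^*\psi$, formula (2.2) gives

$$\langle\Gamma_Du,\psi\rangle=-\int_0^Tu\,\Psi_{xx}(t,L)\,dt,\qquad \Gamma_N^*\psi=\Psi_x(\cdot,L).\tag{4.1}$$

*Step 1: the Neumann control.* Multiply $\frac d{dt}\|\Psi\|^2=\Psi_x(t,L)^2$ by $t$ and integrate:

$$\langle\Gamma_N(t\,\Gamma_N^*\psi),\psi\rangle=T\|\psi\|^2-\int_0^T\|\Psi\|^2dt.$$

By Proposition 2.1 applied to $\Psi(T-t,L-x)$, the norm $\|\psi\|$ controls $\Psi$ in $L^2(0,T;H^1)$, and so $\Psi_t$ in $L^2(0,T;H^{-2})$. By the Aubin–Lions lemma, $\psi\mapsto\Psi$ is compact into $L^2((0,T)\times(0,L))$. Polarization shows that $\Gamma_N\,t\,\Gamma_N^*-T\,\mathrm{Id}$ is compact.

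*Step 2: from Neumann to Dirichlet.* For $h\in C_c^\infty(0,T)$, let $\hat h(\tau)=\int h(t)e^{-i\tau t}dt$ and

$$\ell(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\tau t}\,\hat h(\tau)\,\frac{e^{\mu(x-L)}}{\mu}\,d\tau,\qquad \mu=(1-i\tau)^{1/3},\quad|\arg\mu|\le\frac\pi6 .$$

This function is smooth and real, with $\ell_t+\ell_{xxx}=\ell$ and $\ell_x(\cdot,L)=h$. For $t=T$, the integrand is holomorphic and rapidly decreasing in $\operatorname{Im}\tau\ge0$. Hence $\ell(T,\cdot)=0$.

Give $h$ the $L^2(0,T)$ norm. By Plancherel's theorem:

- $h\mapsto\ell(\cdot,L)$ is bounded into $H^{1/3}(0,T)$.
- $h\mapsto\ell(\cdot,0)$ is bounded into $H^1(0,T)$, hence compact into $H^{1/3}(0,T)$.
- $h\mapsto\ell$ and $h\mapsto\ell_x$ are compact into $L^2((0,T)\times(0,L))$. Indeed, the frequencies $|\tau|\le n$ give integral operators with bounded kernels. The remaining part has norm $O(n^{-1/6})$, since $\|e^{\mu(\cdot-L)}\|\le|\mu|^{-1/2}$.

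The function $t\ell$ vanishes at times $0$ and $T$. It solves (2.1) with $F=(1+t)\ell+t\ell_x$ and boundary data $(t\ell(\cdot,0),t\ell(\cdot,L),th)$. By Proposition 2.1, the map

$$h\mapsto\Gamma_D(t\ell(\cdot,L))+\Gamma_N(th)$$

therefore extends to a compact operator on $L^2(0,T)$. Take $h=\Gamma_N^*\psi$ and use Step 1. We see that $\mathcal R_T$ contains the range of a compact perturbation of $T\,\mathrm{Id}$. That range is closed and of finite codimension, and hence so is $\mathcal R_T$. ∎

*End of the proof of Theorem 1.1.* Let $L>0$ be arbitrary for now. Inserting a zero control before or after a given control shows that

$$\mathcal R_t\subset\mathcal R_{t+\sigma},\qquad S(\sigma)\mathcal R_t\subset\mathcal R_{t+\sigma}.$$

The finite-dimensional spaces $\mathcal R_t^\perp$ decrease with $t$. They thus equal a fixed space $V\supset\mathcal R_T^\perp$ on some nontrivial subinterval of $[T/2,T]$.

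The second inclusion gives $S(\sigma)^*V\subset V$ for small $\sigma$. Since $\dim V<\infty$, it follows that $V\subset\mathcal D(A^*)$ and $A^*V\subset V$. By (4.1), used at a time in that subinterval, every $\psi\in V$ also satisfies $\psi''(L)=0$.

Suppose $V\ne\{0\}$, and let $A^*\psi=-p\psi$ with $\psi\neq0$ in its complexification. Then $\psi''(0)\ne0$ by uniqueness for the Cauchy problem. By (3.1), $\psi''(0)=\psi'(L)\eta e^{-\eta L}$ at every root of $\eta^3+\eta+p$. Lemma 3.2 yields $L\in\mathcal N_D$ and $p=q$, so $\psi$ is a multiple of $\phi$.

If $\dim V\ge2$, there is consequently a Jordan chain, that is, some $\psi\in V$ with $\psi'''+\psi'+q\psi=\phi$. By (3.1), the function $I(\eta)=\int_0^L\phi e^{-\eta x}dx$ takes the same value $I_0=K\psi'(L)-\psi''(0)$ at the three roots $\eta_j$. Formula (3.1) also gives

$$(\eta^3+\eta+q)I(\eta)=\phi''(0)-\phi'(L)\eta e^{-\eta L}.$$

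Differentiate at $\eta_j$ and multiply by $\eta_j$. Using $3\eta_j^3+\eta_j=-2\eta_j-3q$, we get

$$(2\eta_j+3q)I_0=\phi''(0)(1-L\eta_j),\qquad j=1,2,3.$$

Hence $2I_0=-L\phi''(0)>0$ and $3qI_0=\phi''(0)<0$, a contradiction.

We conclude that $\mathcal R_T=\phi^\perp$ if $L\in\mathcal N_D$, and $\mathcal R_T=L^2(0,L)$ otherwise. ∎

*Proof of Theorem 1.4.* The map $(y_0,u)\mapsto y(T)$ is smooth near the origin. Its derivative in $u$ there is $\Gamma_D$, which is onto. The implicit function theorem gives a control depending smoothly on $(y_0,y_1)$ and vanishing at $(0,0)$. ∎

## 5. An estimate at a fixed frequency

From now on $L\in\mathcal N_D$. In this section, constants depend only on $L$. For $\tau\in\mathbb R$, put

$$s=i\tau-q/2,\qquad k=|s|^{1/3}\asymp(1+|\tau|)^{1/3}.$$

The roots of $\lambda^3+\lambda+s$ avoid $0$ and $\pm i/\sqrt3$, because $\operatorname{Re}s\ne0$. They are therefore simple, and $|\lambda_j|\asymp k$, $|3\lambda_j^2+1|\asymp k^2$ uniformly in $\tau$.

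Let $f,g\in H^1(0,L)$ and $v\in H^3(0,L)$ be complex functions with

$$v'''+v'+sv=g-f',\qquad v(0)=v'(L)=0.\tag{5.1}$$

We measure the solution and the source by

$$m=\big(\|v\|^2+|v(L)|^2\big)^{1/2},\qquad \rho=k^{-3}\|g\|_{H^1}+k^{-1}\|f\|_{L^1}.$$

**Lemma 5.1.** *The function $v$ is the sum of a linear combination of the $e^{\lambda_jx}$ and a function $r$ with $|r|+k^{-1}|r'|\le C\rho$ on $[0,L]$.*

*Proof.* Let $x_j=0$ if $\operatorname{Re}\lambda_j\le0$, and $x_j=L$ otherwise. Define

$$r_j(x)=\frac1{3\lambda_j^2+1}\int_{x_j}^xe^{\lambda_j(x-\xi)}(g-\lambda_jf)(\xi)\,d\xi,\qquad r=r_1+r_2+r_3 .$$

The exponential has modulus at most $1$. Integrating the term in $g$ by parts once, we obtain $|r_j|\le C\rho$.

The sums $\sum_j\lambda_j^n/(3\lambda_j^2+1)$ equal $0,0,1,0$ for $n=0,1,2,3$. Therefore

$$r'=\sum\lambda_jr_j,\qquad r''=\sum\lambda_j^2r_j-f,\qquad r'''=\sum\lambda_j^3r_j+g-f' .$$

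So $r$ solves the differential equation in (5.1) and has the required bounds. ∎

**Proposition 5.1.** *There are $R,c,C>0$ such that, for $|\tau|\ge R$,*

$$m\le C(|v(L)|+\rho),\tag{5.2}$$

$$\int_0^L\phi'|v|^2dx\ge c\,k^{-1}m^2-Ck\rho^2.\tag{5.3}$$

*Proof.* By conjugation we may take $\tau>0$. For large $\tau$,

$$\lambda_1=ke^{-5i\pi/6}+O(k^{-1}),\qquad\lambda_2=ik+O(k^{-1}),\qquad\lambda_3=ke^{-i\pi/6}+O(k^{-1}).$$

The real part of the cubic equation reads

$$\operatorname{Re}\lambda\,\big((\operatorname{Re}\lambda)^2-3(\operatorname{Im}\lambda)^2+1\big)=q/2,$$

so $\operatorname{Re}\lambda_2=O(k^{-2})$. Set

$$e_1=e^{\lambda_1x},\qquad e_2=e^{\lambda_2(x-L)},\qquad e_3=e^{\lambda_3(x-L)},\qquad \zeta=e^{2i\pi/3}.$$

Then $|e_1|\le e^{-kx/2}$, $|e_2|=1+O(k^{-2})$, $|e_3|\le e^{-k(L-x)/2}$, and $\lambda_2/\lambda_3=\zeta+O(k^{-2})$.

Write $v=r+\sum c_je_j$ as in Lemma 5.1. Evaluating $v(0)$, $v'(L)/\lambda_3$ and $v(L)$ gives, up to errors $O(\rho+k^{-2}\max|c_j|)$,

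$$c_1+e^{-\lambda_2L}c_2=0,\qquad\zeta c_2+c_3=0,\qquad c_2+c_3=v(L).$$

For large $k$, it follows that $\max|c_j|\le C(|v(L)|+\rho)$, which proves (5.2). It also follows that, uniformly in $x$,

$$v=\frac{v(L)}{1-\zeta}\,W+O\big(\rho+k^{-2}|v(L)|\big),\qquad W=e_2-\zeta e_3-e^{-\lambda_2L}e_1.\tag{5.4}$$

We expand $\int\phi'|W|^2$. The term $|e_2|^2$ contributes $O(k^{-2})$, because $\int_0^L\phi'=0$. So does each term containing $e_1$, because $|\phi'(x)|\le Cx$. For the other terms we use

$$\int_0^L\phi'e^{\gamma(x-L)}dx=\frac{\phi'(L)}\gamma+O(k^{-2})\qquad(\operatorname{Re}\gamma\ge k/2).$$

Up to $O(k^{-1})$, we have $2\operatorname{Re}\lambda_3=\sqrt3k$ and $\lambda_3+\bar\lambda_2=-\sqrt3k\zeta$. Hence

$$\int_0^L\phi'|W|^2dx=\phi'(L)\Big(\frac1{2\operatorname{Re}\lambda_3}-2\operatorname{Re}\frac{\zeta}{\lambda_3+\bar\lambda_2}\Big)+O(k^{-2})=\frac{\sqrt3\,\phi'(L)}k+O(k^{-2}).$$

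Since $W$ is bounded and $|1-\zeta|^2=3$, formula (5.4) gives

$$\int_0^L\phi'|v|^2dx=\frac{\phi'(L)}{\sqrt3\,k}|v(L)|^2+O\big(k^{-2}|v(L)|^2+|v(L)|\rho+\rho^2\big).$$

Now (5.3) follows from $\phi'(L)>0$, Young's inequality and (5.2). ∎

## 6. The obstruction in small time – Proof of Theorem 1.2

Let $T>0$ be arbitrary for the moment. Suppose that $y\in X_T$ solves (1.1) with

$$y_0=\varepsilon\phi,\qquad\varepsilon>0,\qquad u\in H^{1/2}(0,T),\qquad y(T)=0.\tag{6.1}$$

Put $\delta=\varepsilon+\|u\|_{H^{1/2}(0,T)}$, and

$$v(\tau,x)=\int_0^Te^{-st}y\,dt,\qquad f(\tau,x)=\frac12\int_0^Te^{-st}y^2\,dt.$$

These are the Fourier transforms in time of $e^{qt/2}y$ and $e^{qt/2}y^2/2$, extended by zero.

Multiply (2.2) by $e^{-st}$ and integrate in time. Since $y(T)=0$, we find that $v(\tau,\cdot)$ solves (5.1) with $g=\varepsilon\phi$, and that $v(\cdot,L)$ is the Fourier transform of $e^{qt/2}u$. With $m$ and $\rho$ as in Section 5, define

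$$N^2=\int_{\mathbb R}k^{-1}m^2\,d\tau,\qquad E^2=\int_{\mathbb R}k\rho^2\,d\tau .$$

The weights $k^{\pm1}$ are those of $H^{\pm1/6}(\mathbb R)$. By (3.2) and Plancherel's theorem,

$$\int_{\mathbb R}\int_0^L\phi'|v|^2\,dx\,d\tau=-4\pi\varepsilon\|\phi\|^2.\tag{6.2}$$

The next lemma controls the nonlinear term.

**Lemma 6.1.** *If $\delta$ is small enough, depending on $L$ and $T$, then $E\le C_T(\varepsilon+\delta N)$.*

*Proof.* Constants here may depend on $T$. Let

$$Y=\int_0^L\|y(\cdot,x)\|_{L^3(0,T)}^2\,dx.$$

We use $\int k^{-5}d\tau<\infty$, Minkowski's inequality, and the embedding $L^{3/2}(\mathbb R)\subset H^{-1/6}(\mathbb R)$. They give

$$E\le C\varepsilon+\int_0^L\Big(\int_{\mathbb R}k^{-1}|f|^2d\tau\Big)^{1/2}dx\le C(\varepsilon+Y).\tag{6.3}$$

Since $X_T\subset L^3((0,T)\times(0,L))$, estimate (2.3) gives $Y\le C\delta^2$, and thus $E\le C\delta$. By (2.3) and Plancherel's theorem, also $N\le C\delta$.

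Next use $H^{1/6}(\mathbb R)\subset L^3(\mathbb R)$, and apply (5.2) for $|\tau|\ge R$:

$$Y\le C\int_{\mathbb R}km^2\,d\tau\le C\Big(N^2+E^2+\int_{\mathbb R}k|v(\tau,L)|^2d\tau\Big).$$

By Lemma A.2 applied to $e^{qt/2}u$, the last integral is at most $C\delta N$. Therefore $Y\le C\delta(N+E)$. Insert this in (6.3) and absorb $C\delta E$. ∎

*Proof of Theorem 1.2.* Assume (6.1). From (6.2) and (5.3),

$$4\pi\varepsilon\|\phi\|^2+cN^2\le CE^2+C\int_{-R}^Rm^2\,d\tau,$$

where $c,C,R$ depend only on $L$. Apply Lemma A.1 i) to $e^{qt/2}u$ and, for almost every $x$, to $e^{qt/2}y(\cdot,x)$. It provides a time $T$, depending only on $L$, for which the last term is at most $cN^2/2$. For this $T$ and small $\delta$, Lemma 6.1 gives

$$\varepsilon+N^2\le C_T\big(\varepsilon^2+\delta^2N^2\big).\tag{6.4}$$

Since $0<\varepsilon\le\delta$, this is impossible when $\delta$ is small. ∎

## 7. Controllability in a positive time – Proof of Theorem 1.3

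The vectors $(1,1,1)$ and $(\lambda_je^{\lambda_jL})_j$ are linearly independent for every real $\tau$. Otherwise Lemma 3.2, with $\eta_j=-\lambda_j$, would give $s=-q$.

Up to sign, their cross product is the vector of coefficients of $M_\tau$. Hence $M_\tau\ne0$, and $M_\tau$ spans the solutions of (5.1) with $f=g=0$.

### 7.1. Proof of Assertion i)

Fix any $T>0$ and assume (6.1). For $|\tau|\le R$, write $v=r+\sum c_je^{\lambda_jx}$ as in Lemma 5.1. The boundary conditions give

$$\sum c_j=O(\rho),\qquad\sum\lambda_je^{\lambda_jL}c_j=O(\rho).$$

This system has rank two at every point of the compact interval $[-R,R]$. So $(c_j)$ lies within $C\rho$ of its kernel, and $v$ is a multiple of $M_\tau$ plus $O(\rho)$. As $\Omega_\tau\ge0$, we obtain

$$\int_0^L\phi'|v|^2dx\ge-C(m\rho+\rho^2)\qquad(|\tau|\le R).$$

Together with (5.3) and (6.2), this yields

$$4\pi\varepsilon\|\phi\|^2+c\int_{|\tau|>R}k^{-1}m^2\,d\tau\le C(NE+E^2).$$

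By Lemma A.1 ii), applied to the same functions as in Section 6, the integral is at least $c_TN^2$ with $c_T>0$. Young's inequality and Lemma 6.1 lead again to (6.4), which is impossible for small $\delta$. ∎

### 7.2. Proof of Assertion ii)

*Step 1: linear trajectories from $0$ to $0$ with either sign of $Q$.* By assumption, $\Omega_\tau<0$ for some $\tau$. By (5.3) with $v=M_\tau$ and $\rho=0$, we have $\Omega_\tau>0$ for large $\tau$.

Fix $\tau$. The function $e^{st}M_\tau$ is a complex trajectory of the linearized system. So $e^{(q+s)t}\langle M_\tau,\phi\rangle$ is constant, which forces $M_\tau\perp\phi$. Then also $S(1)M_\tau\perp\phi$. By Theorem 1.1, there are complex linear trajectories $w_0$ from $0$ to $M_\tau$ and $w_1$ from $M_\tau$ to $0$, both of duration $1$.

For $n>0$, concatenate them as follows:

$$w(t)=\begin{cases}w_0(t),&0\le t\le1,\\ e^{s(t-1)}M_\tau,&1\le t\le n+1,\\ e^{sn}w_1(t-n-1),&n+1\le t\le T:=n+2.\end{cases}$$

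Because $2\operatorname{Re}s=-q$,

$$Q(\operatorname{Re}w)+Q(\operatorname{Im}w)=Q(w)=C_\tau+ne^q\,\Omega_\tau,$$

with $C_\tau$ independent of $n$. Choose one $\tau$ for each sign of $\Omega_\tau$, and a common large $n$. Taking real or imaginary parts and rescaling, we obtain real linear trajectories $w^\pm$, with controls $u^\pm\in H^{1/3}(0,T)$, such that

$$w^\pm(0)=w^\pm(T)=0,\qquad Q(w^\pm)=\pm2.$$

*Step 2: the nonlinear system.* Let $\Pi$ be the orthogonal projection onto $\phi^\perp$. By Theorem 1.1, $\Gamma_D$ has a bounded right inverse $\Lambda:\phi^\perp\to H^{1/3}(0,T)$.

Use the control $u=u_0+\Lambda\xi$ in (1.1), and consider the equation

$$\Pi\big(y(T)-y_1\big)=0$$

for $\xi\in\phi^\perp$. At the origin, its derivative in $\xi$ is the identity. It therefore has a smooth local solution $\xi(y_0,y_1,u_0)$, which vanishes at the origin. Since $\Gamma_Du^\pm=0$, so do its derivatives in the directions $(0,0,u^\pm)$.

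For small real $\theta$, take $u_0=|\theta|u^\pm$, where $\pm$ is the sign of $\theta$. Then $\|\xi\|\le C(d+\theta^2)$, and (2.3) gives $y=|\theta|w^\pm+O(d+\theta^2)$ in $X_T$. By (3.2),

$$e^{qT}\langle y(T)-y_1,\phi\rangle=\theta|\theta|+O(d+|\theta|^3).$$

The left side is continuous in $\theta$. For a large fixed $C_0$ and all small $d>0$, it has opposite signs at $\theta=\pm C_0\sqrt d$. It thus vanishes at an intermediate value of $\theta$. For that value, $y(T)=y_1$ and $\|u\|_{H^{1/3}}\le C\sqrt d$. If $d=0$, take $u=0$. ∎

## Appendix A. Two lemmas on functions supported in an interval

Functions $h\in L^2(0,T)$ are extended by zero to $\mathbb R$. We put $\|h\|_*^2=\int k^{-1}|\hat h|^2d\tau$, which defines an equivalent norm on $H^{-1/6}(\mathbb R)$.

**Lemma A.1.** *Let $R>0$.*

*i) For each $\gamma>0$ there is $T>0$ such that $\int_{-R}^R|\hat h|^2d\tau\le\gamma\|h\|_*^2$ for all $h\in L^2(0,T)$.*

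*ii) For each $T>0$ there is $c_T>0$ such that $\int_{|\tau|>R}k^{-1}|\hat h|^2d\tau\ge c_T\|h\|_*^2$ for all $h\in L^2(0,T)$.*

*Proof.* If either assertion fails, there are $h_n$ with $\|h_n\|_*=1$ and $\liminf\int_{-R}^R|\hat h_n|^2>0$. In case i), they are supported in $[0,1/n]$. In case ii), they are supported in $[0,T]$ and $\int_{|\tau|>R}k^{-1}|\hat h_n|^2\to0$.

A subsequence converges weakly to some $h\in H^{-1/6}(\mathbb R)$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near all the supports. Testing against $\chi(t)e^{-i\tau t}$ shows that $\hat h_n\to\hat h$ pointwise and boundedly on $[-R,R]$. Hence $h\ne0$.

In case i), $h$ is supported at $0$, so $\hat h$ is a polynomial with $\int k^{-1}|\hat h|^2<\infty$. In case ii), $\hat h$ is entire and vanishes for real $|\tau|>R$. Either way $h=0$, a contradiction. ∎

**Lemma A.2.** *For $h\in H^{1/2}(0,T)$, we have $\|h\|_{H^{1/6}(\mathbb R)}^2\le C_T\|h\|_*\|h\|_{H^{1/2}(0,T)}$.*

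*Proof.* Let $\chi\in C_c^\infty(-T,2T)$ equal $1$ on $[0,T]$, and set

$$G(t)=\chi(t)\big(h(t)+h(-t)+h(2T-t)\big).$$

This extension by even reflection is bounded on $L^2$ and on $H^1$. By interpolation, $\|G\|_{H^{1/2}(\mathbb R)}\le C\|h\|_{H^{1/2}(0,T)}$. The formula also shows that $\|G\|_{H^{-1/6}(\mathbb R)}\le C\|h\|_*$.

Finally, $h=\mathbf 1_{(0,T)}G$, and extension by zero is bounded on $H^{1/6}$. The Cauchy–Schwarz inequality in the Fourier variable gives

$$\|h\|_{H^{1/6}(\mathbb R)}^2\le C\|G\|_{H^{1/6}(\mathbb R)}^2\le C\|G\|_{H^{-1/6}(\mathbb R)}\|G\|_{H^{1/2}(\mathbb R)},$$

and the lemma follows. ∎
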